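\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\NL}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\allowdisplaybreaks

\begin{document}
\title{Sharp truncation thresholds for exponential moments of numerical approximations of stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
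\maketitle

\begin{abstract}
Explicit schemes for stochastic partial differential equations (SPDEs) with non-globally monotone nonlinearities are commonly truncated: the nonlinear terms are switched off once the state exceeds a negative power of the step size. Jentzen and Pu\v{s}nik proved exponential moment bounds for a tamed exponential Euler scheme of this kind when the truncation exponents are small. We determine the exact range of exponents in which their theorem holds, for the same scheme and with the other hypotheses unchanged. We also obtain the optimal rate at which the bound approaches the exponential moment of the initial value, and a version with the time supremum inside the expectation. For quadratic Lyapunov functions the sharp exponent of the drift is $1/2$, instead of $1/14$. For stochastic Burgers, Kuramoto--Sivashinsky, and two-dimensional Navier--Stokes equations the sharp truncation exponent is $1$, instead of $1/18$.
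\end{abstract}

\tableofcontents

\section{Introduction}

Error estimates for stochastic equations with non-globally monotone coefficients typically involve a Gronwall factor which is the exponential of a functional of the solution and of its approximation (see, e.g., Hutzenthaler \& Jentzen~\cite{HJ}). For the solution, such factors are controlled by an exponential Lyapunov condition (see Cox et al.~\cite[Corollary~2.4]{CHJ}). Hutzenthaler et al.~\cite{HJW} showed that, in finite dimensions, stopped increment-tamed Euler approximations inherit this integrability; see Hutzenthaler \& Kisker~\cite{HK} for another taming. Jentzen \& Pu\v{s}nik~\cite{JP} extended this to a space-time-noise discrete scheme for SPDEs. Their bounds enter the strong convergence rates for stochastic Burgers equations in Hutzenthaler et al.~\cite{HJLP}. Hutzenthaler \& Link~\cite{HL} treat multiplicative noise by means of a variant of the scheme and a Lyapunov condition which includes the linear dissipation. For implicit and semi-implicit discretizations of Navier--Stokes equations, exponential moments are proved in, e.g., Bessaih \& Millet~\cite{BM} and Glatt-Holtz \& Mondaini~\cite{GM}.

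The scheme in~\cite{JP} with step size $h$ uses the drift and the noise only on a set on which the coefficients are at most $ch^{-\delta}$ and the Lyapunov function is at most $ch^{-\varsigma}$. Small exponents are a serious restriction. For the Burgers equation the squared $H^1$-norm is truncated at $h^{-\delta}$ with $\delta<1/18$ in~\cite{JP}, with $\delta=1/19$ in~\cite[Theorem~1.1]{HJLP}, and with $\delta=1/4$ in~\cite[Theorem~1.1]{HL}. For $h=10^{-6}$ the level $h^{-1/18}$ is about $2.15$. We are not aware of any result which says how large the exponents may be.

This article answers that question at each of the three levels of generality in~\cite{JP}. In the following table $c,\iota\geq1$ are the growth parameters of the Lyapunov functions (see~\eqref{eq:pair} below), and the last column gives the exact range in which uniform exponential moment bounds can be guaranteed.
\begin{center}
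\begin{tabular}{lll}
setting & range in~\cite{JP} & exact range\\ \hline
general Lyapunov function & $7\delta+(1+\iota)\varsigma<\frac12$ & $3\delta+(1-\frac1c)\varsigma\leq\frac12$, \ $\delta+\iota\varsigma\leq\frac12$\\[2pt]
quadratic Lyapunov function & $7\delta+2\varsigma<\frac12$ & $\delta\leq\frac12$, \ $\varsigma$ arbitrary\\[2pt]
the three example equations & $\delta<\frac1{18}$ & $\delta\leq1$
\end{tabular}
\end{center}
The first row is our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower} and Corollary~\ref{cor:iff} below). It shows that the full conclusion of~\cite[Theorem~3.3]{JP} holds if and only if both inequalities are strict, and that on the boundary the moments remain bounded. The second row is Corollary~\ref{cor:quad}. The third row is Theorems~\ref{thm:ex} and~\ref{thm:exlower}; at $\delta=1$ the order of the exponential moment is reduced.

We illustrate the results with the stochastic Burgers equation. Let $T>0$, $H=L^2((0,1);\R)$, let $A$ be the Dirichlet Laplacian, let $P_N$ be the projection onto its first $N$ eigenfunctions, let $F(v)=-vv'$ and $\xi\in W^{1,2}_0((0,1))$, let $Q$ be a non-negative symmetric trace class operator, and let $W$ be a cylindrical Wiener process. Put $\psi(z)=z/(1+\|z\|^2)$ and $h=T/M$, and define $Y=Y^{N,M}$ by $Y_0=P_N\xi$ and, for $s\in(0,h]$,
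\begin{equation}\label{eq:intro}
Y_{mh+s}=e^{sA}\Big(Y_{mh}+\1_{\{1+\|Y_{mh}'\|^2\leq h^{-\delta}\}}\Big[sP_NF(Y_{mh})+\psi\big(P_NQ^{1/2}P_N(W_{mh+s}-W_{mh})\big)\Big]\Big).
\end{equation}
Theorem~\ref{thm:ex} gives for all $\delta\in[0,1)$ and $\eps>0$ that
\begin{equation}\label{eq:introbound}
\sup_{N,M\in\N}\,\sup_{t\in[0,T]}\E\Big[\exp\Big(\frac{\eps\|Y^{N,M}_t\|^2}{1+2\eps\|Q\|_{L(H)}t}\Big)\Big]<\infty .
\end{equation}
In~\cite{JP} this is proved for $\delta<1/18$ and with the larger denominator $e^{2\eps\tr(Q)t}$. Theorem~\ref{thm:ex} also controls the supremum in time and the integral of $\|Y_t'\|^2$ inside the exponential.

The passage from one-step estimates to moment bounds follows~\cite{HJW,JP}. The one-step estimate itself is proved by evaluating the Gaussian second-order part of the increment exactly. In the quadratic case we remove the taming by the symmetrization argument behind the contraction principle (see, e.g., Ledoux \& Talagrand~\cite[Section~4.2]{LT}). The value $\delta=1$ corresponds to the classical condition that $h\|u\|_{L^\infty}^2$ be small compared with the viscosity when advection is treated explicitly (see, e.g., \cite{HGG} and~\cite[Section~5.5]{AAK}).

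Our negative results are worst-case statements within the hypotheses of~\cite{JP}. Theorem~\ref{thm:lower} uses specially constructed coefficients and initial values. Theorem~\ref{thm:exlower} holds for the actual equations and every bounded noise coefficient, but it uses Gaussian initial values and three-dimensional Galerkin spaces. For the Burgers equation these spaces are not of the form $P_N(H)$, so we do not claim that~\eqref{eq:introbound} itself fails for $\delta>1$.

\subsection{Notation}
Hilbert spaces are real and separable. Their norms, and operator norms, are written $\|\cdot\|$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. On every Hilbert space we put $\psi(z)=z/(1+\|z\|^2)$, so that $\|\psi(z)\|\leq\min\{\|z\|,\frac12\}$. The letter $C$ denotes finite constants which may change from line to line. Numbered results of~\cite{JP} refer to its arXiv version.

A partition $\theta$ of $[0,T]$ has points $0=t_0<\dots<t_M=T$, steps $h_k=t_{k+1}-t_k$, and mesh $|\theta|=\max_kh_k$. We write $\lfloor s\rfloor=\max(\theta\cap[0,s])$.

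For $c\geq1$ put $\kappa=1-1/c$. As in~\cite{JP}, $\mathcal C^3_c$ is the set of all $V\in C^2(H,[0,\infty))$ such that for all $x,y\in H$ and $i\in\{0,1,2\}$
\[
\|V^{(i)}(x)-V^{(i)}(y)\|\leq c\|x-y\|\Big(1+\sup_{r\in[0,1]}V(rx+(1-r)y)\Big)^{\kappa}.
\]
For $\iota\geq1$ we call $(V,\bar V)$ a \emph{$(c,\iota)$-pair} if $V\in\mathcal C^3_c$ and $\bar V\colon H\to\R$ satisfies
\begin{equation}\label{eq:pair}
|\bar V(x)|\leq c(1+V(x)^\iota),\qquad|\bar V(x)-\bar V(y)|\leq c(1+V(x)^\iota+V(y)^\iota)\|x-y\|.
\end{equation}
For a vector $f$ and a Hilbert--Schmidt operator $\sigma$ we write
\[
\mathcal L_{f,\sigma}V(x)=\langle\nabla V(x),f\rangle+\tfrac12\tr(\sigma^*V''(x)\sigma)+\tfrac12\|\sigma^*\nabla V(x)\|^2 .
\]
Finally, for $\delta\geq0$ and $\varsigma>0$ we set
\begin{equation}\label{eq:alpha}
\alpha_1=\tfrac12-3\delta-\kappa\varsigma,\qquad\alpha_2=\tfrac12-\delta-\iota\varsigma,\qquad\alpha=\min\{\alpha_1,\alpha_2\}.
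\end{equation}

\section{One-step estimates for time discrete approximation schemes}

\subsection{Gaussian and maximal inequalities}
This subsection collects standard facts. If $\zeta$ is a standard normal vector in $\R^n$, $v\in\R^n$, and $K$ is symmetric with $\|K\|<1$, then
\begin{equation}\label{eq:gauss}
\log\E\big[e^{\langle v,\zeta\rangle+\frac12\langle K\zeta,\zeta\rangle}\big]=\tfrac12\langle(\operatorname{Id}-K)^{-1}v,v\rangle-\tfrac12\log\det(\operatorname{Id}-K).
\end{equation}
A non-negative supermartingale $(M_k)$ satisfies $\P(\max_kM_k\geq r)\leq\E[M_0]/r$. Integrating this gives
\begin{equation}\label{eq:ville}
\E\big[\max\nolimits_kM_k^p\big]\leq(\E[M_0])^p/(1-p),\qquad p\in(0,1).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $z$ be a centered Gaussian vector in a finite dimensional Hilbert space $E$, let $S\in L(E)$ and $m\in E$, let $\Sigma$ be the covariance operator of $Sz$, and let $a>0$ satisfy $2a\|\Sigma\|<1$. Then
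\[
\E\big[e^{a\|m+S\psi(z)\|^2}\big]\leq\E\big[e^{a\|m+Sz\|^2}\big]\leq\exp\Big(\frac{a(\|m\|^2+\tr\Sigma)}{1-2a\|\Sigma\|}\Big).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
The function $r\mapsto e^{a\|m+rSz\|^2}+e^{a\|m-rSz\|^2}$ is even and convex, hence non-decreasing on $[0,1]$. Compare its values at $r=(1+\|z\|^2)^{-1}$ and $r=1$, and use that $z$ and $-z$ have the same law. This gives the first inequality. For the second, diagonalize $\Sigma$. A direction with variance $s$ contributes the factor $(1-2as)^{-1/2}\exp(am_j^2/(1-2as))$, and $-\log(1-u)\leq u/(1-u)$ for $u\in[0,1)$.
\end{proof}

\subsection{A one-step estimate with the optimal error}
Lemma~\ref{lem:step} below takes the place of the one-step estimate in~\cite[Subsection~2.3]{JP}. The Lyapunov condition is used twice in its proof: first to bound $\sigma^*\nabla V$, and then to cancel the terms of order $t$.

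\begin{lemma}\label{lem:step}
Let $c,\iota\geq1$, $\delta,\rho\geq0$, and $\varsigma,T>0$ satisfy $\alpha\geq0$, and let $(V,\bar V)$ be a $(c,\iota)$-pair on $H$. Let $w$ be a standard Brownian motion in a finite dimensional Hilbert space $U_0$, and let $t\in(0,T]$, $x,f\in H$, $\sigma\in L(U_0,H)$ satisfy
\begin{equation}\label{eq:stephyp}
V(x)\leq ct^{-\varsigma},\qquad\max\{\|f\|,\|\sigma\|_\HS\}\leq ct^{-\delta},\qquad\mathcal L_{f,\sigma}V(x)+\bar V(x)\leq\rho V(x).
\end{equation}
Put $X_s=x+sf+\psi(\sigma w_s)$ and $\Gamma=\sup_{s\in[0,t]}(V(X_s)-V(x))+\int_0^t|\bar V(X_s)|\,ds$. Then
\begin{enumerate}[(i)]
\item $\E\big[\exp\big(e^{-\rho t}V(X_t)+\int_0^te^{-\rho s}\bar V(X_s)\,ds\big)\big]\leq\exp(V(x)+Ct^{1+\alpha})$ and
\item $\E[\Gamma^4e^{r\Gamma}]\leq C_rt$ for every $r>0$.
\end{enumerate}
The constants depend only on $c,\iota,\delta,\varsigma,\rho,T$ and, in (ii), on $r$.
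\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:step}]
The definition of $\mathcal C_c^3$ gives $\|V'\|,\|V''\|\leq c(1+V)^\kappa$. In particular $(1+V)^{1/c}$ is $1$-Lipschitz, so that $1+V(y)\leq(1+V(x))(1+\|y-x\|)^c$. Moreover, $\|X_s-x\|\leq cT^{1-\delta}+\frac12$ for $s\leq t$. Hence, for $t$ above any fixed positive number, $\Gamma$ and the exponent in (i) are bounded by a deterministic constant, and both claims hold. We may therefore assume that $t\leq1$ is as small as we need. On the ball with center $x$ and radius $c+1$ we then have
\begin{equation}\label{eq:ball}
1+V\leq Ct^{-\varsigma},\qquad\|V'\|+\|V''\|+\operatorname{Lip}(V'')\leq Ct^{-\kappa\varsigma},\qquad|\bar V|+\operatorname{Lip}(\bar V)\leq Ct^{-\iota\varsigma}.
\end{equation}
We use $\kappa\varsigma+3\delta\leq\frac12-\alpha$ and $\iota\varsigma+\delta\leq\frac12-\alpha$ without further comment.

\emph{Step 1: the Gaussian part.} Let $z_s=\sigma w_s$, $v=\sqrt t\,\sigma^*\nabla V(x)$, and $K=t\sigma^*V''(x)\sigma$. The trace norm of $K$ is at most $Ct^{1-2\delta-\kappa\varsigma}\leq Ct^{1/2+\alpha}$. The last condition in~\eqref{eq:stephyp} and~\eqref{eq:ball} yield
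\[
\|v\|^2\leq Ct\big(t^{-\iota\varsigma}+t^{-\kappa\varsigma-2\delta}\big)\leq Ct^{1/2+\alpha}.
\]
Let $Z=\langle\nabla V(x),z_t\rangle+\frac12V''(x)(z_t,z_t)$. For $|u|\leq\frac12$ we have $(1-u)^{-1}\leq1+2|u|$ and $-\log(1-u)\leq u+u^2$. Jensen's inequality and~\eqref{eq:gauss} therefore show for small $t$ that
\begin{equation}\label{eq:Z}
-1\leq\tfrac12\tr K\leq\log\E[e^Z]\leq\tfrac12\|v\|^2+\tfrac12\tr K+Ct^{1+2\alpha}.
\end{equation}

\emph{Step 2: the remainder.} With the convention $0/0=0$ let
\[
G_1=\sup_{s\leq t}\frac{\|z_s\|}{\sqrt t\,\|\sigma\|_\HS},\qquad G_2=\sup_{s\leq t}\frac{|\langle\nabla V(x),z_s\rangle|}{\|v\|},\qquad G=1+G_1+G_2 .
\]
Doob's $L^2$-inequality and Lemma~\ref{lem:gauss} give $\E[e^{G_i^2/4}]\leq4\sqrt e$, and thus $\E[e^{G^2/24}]\leq8$. Note that $\|z_s\|\leq ct^{1/2-\delta}G$ and $|\langle\nabla V(x),z_s\rangle|\leq Ct^{1/4}G$.

Put $\mu=\min\{\|z_t\|^2,\|z_t\|^3\}$. Each of $\|z_t-\psi(z_t)\|$, $\|z_t\|^2-\|\psi(z_t)\|^2$, and $\|\psi(z_t)\|^3$ is at most $2\mu$, and $\psi(z_t)$ is a multiple of $z_t$. Taylor's formula and~\eqref{eq:ball} hence give
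\[
V(X_t)-V(x)\leq t\langle\nabla V(x),f\rangle+Z+Ct^{-\kappa\varsigma}\big(\mu+t\|f\|\|z_t\|+t^2\|f\|^2\big).
\]
In addition, $|\bar V(X_s)-\bar V(x)|\leq Ct^{1/2-\delta-\iota\varsigma}G\leq Ct^\alpha G$ for $s\leq t$. Consequently,
\[
\Delta:=V(X_t)-V(x)+\int_0^te^{\rho(t-s)}(\bar V(X_s)-\bar V(x))\,ds\leq t\langle\nabla V(x),f\rangle+Z+R,
\]
where $R=C\min\{t^{1+\alpha}G^3,t^{1/2}G^2\}$. Since $|Z|+R\leq Ct^{1/4}G^2$, we obtain for small $t$ that
\[
\E[e^{Z+R}]-\E[e^Z]\leq\E[Re^{Z+R}]\leq Ct^{1+\alpha}\,\E\big[G^3e^{Ct^{1/4}G^2}\big]\leq Ct^{1+\alpha}.
\]
Together with both bounds in~\eqref{eq:Z} and with~\eqref{eq:stephyp}, this proves
\[
\log\E[e^\Delta]\leq t\mathcal L_{f,\sigma}V(x)+Ct^{1+\alpha}\leq t(\rho V(x)-\bar V(x))+Ct^{1+\alpha}.
\]

\emph{Step 3: conclusion.} The exponent in (i) equals $e^{-\rho t}V(x)+\bar V(x)\int_0^te^{-\rho s}ds+e^{-\rho t}\Delta$. By Jensen's inequality, the logarithm of the expectation in (i) is at most
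\[
e^{-\rho t}(1+\rho t)V(x)+\bar V(x)\Big(\int_0^te^{-\rho s}ds-te^{-\rho t}\Big)+Ct^{1+\alpha}\leq V(x)+\rho t^2|\bar V(x)|+Ct^{1+\alpha}.
\]
As $t^2|\bar V(x)|\leq Ct^{1+\alpha}$, item (i) follows. For (ii), expand $V$ to first order and use $|\langle\nabla V(x),\psi(z_s)\rangle|\leq|\langle\nabla V(x),z_s\rangle|$. This gives $0\leq\Gamma\leq Ct^{1/4}G^2$. For $t$ small, depending on $r$, we conclude that $\E[\Gamma^4e^{r\Gamma}]\leq Ct\,\E[G^8e^{Crt^{1/4}G^2}]\leq C_rt$.
\end{proof}

\section{Sharp exponential moments for space-time-noise discrete approximation schemes}

In this section we prove the upper bound (Theorem~\ref{thm:upper}) and a matching lower bound (Theorem~\ref{thm:lower}) for general Lyapunov functions. We then turn to quadratic Lyapunov functions, for which more is true.

\subsection{Setting}\label{set:main}
Let $H$ and $U$ be Hilbert spaces with non-empty orthonormal bases $\HH$ and $\UU$, and let $T>0$ and $\gamma,\delta\geq0$. Let $A$ be the self-adjoint operator with $Ae=\lambda_ee$ for $e\in\HH$, where $\lambda_*:=-\sup_e\lambda_e>0$. Let $H_r=D((-A)^r)$ carry the norm $\|x\|_r=\|(-A)^rx\|$. Let $W$ be an $\operatorname{Id}_U$-cylindrical Wiener process on a filtered probability space $(\Omega,\F,\P,(\F_t)_{t\in[0,T]})$, and let $\xi$ be an $\F_0$-measurable $H_\gamma$-valued random variable. Let $F\colon H_\gamma\to H$ and $B\colon H_\gamma\to\HS(U,H)$ be Borel measurable.

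The letters $I$ and $J$ denote finite subsets of $\HH$ and $\UU$. We write $P_I$ and $\hat P_J$ for the orthogonal projections onto their spans, and put $F_I=P_IF$ and $B_{I,J}=P_IB(\cdot)\hat P_J$. Let $D_h^I\subseteq H_\gamma$, $h\in(0,T]$, be Borel sets. For a partition $\theta$ put $D=D^I_{|\theta|}$, and define $Y=Y^{\theta,I,J}$ by $Y_0=P_I\xi$ and, for $s\in(0,h_k]$,
\begin{equation}\label{eq:scheme}
Y_{t_k+s}=e^{sA}\Big(Y_{t_k}+\1_D(Y_{t_k})\Big[sF_I(Y_{t_k})+\psi\big(B_{I,J}(Y_{t_k})(W_{t_k+s}-W_{t_k})\big)\Big]\Big).
\end{equation}
Only the finite dimensional Brownian motion $\hat P_JW$ enters here, and we take it continuous. This is the scheme of~\cite[Theorem~3.3]{JP}. We call step $k$ \emph{active} if $Y_{t_k}\in D$.

\subsection{Exponential moments for general Lyapunov functions}
Let $c,\iota\geq1$, $\varsigma>0$, and $\rho\geq0$. Apart from the restriction on the exponents, the hypotheses of~\cite[Theorem~3.3]{JP} are as follows.
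\begin{enumerate}[({A}1)]
\item $(V,\bar V)$ is a $(c,\iota)$-pair, and $V(e^{hA}x)\leq V(x)$ and $\bar V(e^{hA}x)\leq\bar V(x)$ for all $h\in(0,T]$, $x\in H$.
\item For all $h,I,J$ and $x\in D_h^I$ we have $V(x)\leq ch^{-\varsigma}$, $\max\{\|F_I(x)\|,\|B_{I,J}(x)\|_\HS\}\leq ch^{-\delta}$, and $\mathcal L_{F_I(x),B_{I,J}(x)}V(x)+\bar V(x)\leq\rho V(x)$.
\item $\Theta_0:=\sup_I\E[e^{V(P_I\xi)}]<\infty$.
\end{enumerate}
The quantities to be estimated are
\[
\X_t=e^{-\rho t}V(Y_t)+\int_0^t\1_D(Y_{\lfloor s\rfloor})\,e^{-\rho s}\bar V(Y_s)\,ds,\qquad\Theta(\theta)=\sup_{I,J}\sup_{t\in[0,T]}\E[e^{\X_t}].
\]

\begin{theorem}\label{thm:upper}
Assume the setting in Subsection~\ref{set:main} and (A1)--(A3), and assume that the number $\alpha$ in~\eqref{eq:alpha} is non-negative. Then for all $\theta,I,J$, all $t\in[0,T]$, and all $p\in(0,1)$ we have
\begin{equation}\label{eq:main}
\E[e^{\X_t}]\leq e^{C|\theta|^\alpha t}\,\E[e^{V(P_I\xi)}]\qquad\text{and}\qquad\E\Big[\sup_{s\in[0,T]}e^{p\X_s}\Big]\leq C_p\big(\E[e^{V(P_I\xi)}]\big)^p .
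\end{equation}
The constants depend only on $c,\iota,\delta,\varsigma,\rho,T$ and, for $C_p$, on $p$.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $t=t_k+s$ with $s\in(0,h_k]$, and let $x=Y_{t_k}$. If step $k$ is not active, then $\X_t\leq\X_{t_k}$ by (A1). If it is active, then $Y_{t_k+r}=e^{rA}X_r$, where $X$ is the process in Lemma~\ref{lem:step} for $f=F_I(x)$, $\sigma=B_{I,J}(x)$, and $w_r=\hat P_J(W_{t_k+r}-W_{t_k})$. In this case (A1) gives
\begin{equation}\label{eq:incr}
\X_t-\X_{t_k}\leq e^{-\rho t_k}\Big(e^{-\rho s}V(X_s)-V(x)+\int_0^se^{-\rho r}\bar V(X_r)\,dr\Big).
\end{equation}
Since $s\leq|\theta|$, condition (A2) implies~\eqref{eq:stephyp} with $s$ in place of $t$. Moreover, $w$ is independent of $\F_{t_k}$. Jensen's inequality and Lemma~\ref{lem:step}(i) thus show in both cases that
\[
\E[e^{\X_t}\,|\,\F_{t_k}]\leq\exp(\X_{t_k}+C|\theta|^\alpha s).
\]
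This proves the first bound. It also shows that $\exp(\X_{t_k}-C|\theta|^\alpha t_k)$ is a supermartingale in $k$.

Let $\Gamma_k$ be the variable $\Gamma$ of Lemma~\ref{lem:step} for the whole of step $k$, with $\Gamma_k=0$ if the step is not active. By~\eqref{eq:incr}, $\sup_s\X_s\leq\max_k\X_{t_k}+\max_k\Gamma_k$. For every $r>0$, Lemma~\ref{lem:step}(ii) gives
\[
\E\big[\max\nolimits_ke^{r\Gamma_k}\big]\leq e^r+\sum\nolimits_k\E[\Gamma_k^4e^{r\Gamma_k}]\leq e^r+C_rT.
\]
The second bound now follows from H\"older's inequality and from~\eqref{eq:ville} with an exponent in $(p,1)$.
\end{proof}

\subsection{Optimality of the range and of the rate}
Each of the two conditions $\alpha_1\geq0$ and $\alpha_2\geq0$ excludes a different mechanism. The first concerns a cubic increase of $V$ which the generator does not see. The second concerns an increase of $\bar V$ between grid points which the semigroup has removed by the next grid point.

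\begin{theorem}\label{thm:lower}
Let $c,\iota\geq1$, $\delta\geq0$, and $\varsigma,T>0$. Then there are data as in Subsection~\ref{set:main} which satisfy (A1)--(A3) with $\rho=0$, a number $c_0>0$, and equidistant partitions $\theta_n$ with $|\theta_n|\to0$ such that
\begin{enumerate}[(i)]
\item if $\alpha\geq0$, then $\Theta(\theta_n)\geq\Theta_0+c_0|\theta_n|^\alpha$ for all large $n$, and
\item if $\alpha<0$, then $\Theta(\theta_n)\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We distinguish Case~1, in which $\alpha_1<0$ or $\alpha_1\leq\alpha_2$, from the complementary Case~2, in which $\delta\leq\frac16$ and $\alpha=\alpha_2$. Put $\delta'=\delta$ if $\delta\leq\frac16$. Otherwise choose $\delta'\in(\frac16,\delta]$ with $\delta'<\min\{\frac12,\frac16+\frac\varsigma c\}$. The symbols $\gtrsim$ and $\asymp$ below hide positive constants which are independent of $n$, and $n$ is large.

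\emph{Step 1: the common construction.} Let $H=\ell^2\oplus\ell^2$, with points $x=(x',y)$ and with the standard bases $(e_j)_{j\in\N}$ and $(f_j)_{j\in\N}$ of the two summands. Let $U=\R$, $J=\UU=\{1\}$, $\gamma=0$, $F=0$, and $\lambda_{e_j}=-1/T$. Put $\ell(x)=\sum_j2^{-j}x'_j$, so that $\ell(e^{tA}x)=e^{-t/T}\ell(x)$.

Let $R_n=e^{2n}$ and $\Pi_n=[R_n/e,R_n]$. Take a smooth non-decreasing function $\chi$ which equals $0$ on $(-\infty,e^{-2}]$ and $1$ on $[e^{-1},\infty)$, and let $g(r)=\sum_{n\geq1}R_n\chi(r/R_n)$. Then $g$ is non-decreasing, vanishes on $(-\infty,0]$, has bounded derivatives of orders one to three, and equals a constant $g_n\in[R_n,2R_n]$ on $\Pi_n$.

In Case~2 let $\phi=0$. In Case~1 let $\phi(y)=(1+S(y))^{1/3}-1$, where $S(y)=\sum_j|y_j|^3$. We have $\|S'\|\leq3(1+S)^{2/3}$, $\|S''\|\leq6(1+S)^{1/3}$, and $\operatorname{Lip}(S'')\leq6$. By the chain rule, $\phi$, $\phi'$, and $\phi''$ are globally Lipschitz continuous. For $\eps\in(0,\frac16]$ define
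\[
V(x)=\big(1+\eps g(\ell(x))+\eps\phi(y)\big)^c-1 .
\]
The first three derivatives of $r\mapsto(1+\eps r)^c$ on $[0,\infty)$ are bounded by $C\eps(1+\eps r)^{c-1}$, with $C$ depending only on $c$. Hence $V\in\mathcal C^3_c$ if $\eps$ is small enough, and we fix such an $\eps$. For every choice of negative eigenvalues $\lambda_{f_j}$ we have $V(e^{tA}x)\leq V(x)$.

Let $\theta_n$ have $M_n=\lceil TR_n^{c/\varsigma}\rceil$ steps of length $k_n=T/M_n$. Then $R_n^c\leq k_n^{-\varsigma}\asymp R_n^c$. Put
\[
\sigma_n=k_n^{-\delta'},\qquad\tau_n=\sigma_n\sqrt{k_n}\to0,\qquad v_n=(1+\eps g_n)^c-1\asymp k_n^{-\varsigma}.
\]
Note that
\begin{equation}\label{eq:inD}
V(x)\leq(1+3\eps R_n)^c\leq k_n^{-\varsigma}\qquad\text{if }\ell(x)\in\Pi_n\text{ and }\phi(y)\leq R_n .
\end{equation}
Steps~2 and~3 specify $\lambda_{f_j}$, a coefficient $B$ with values in the second summand, and a function $\bar V\geq0$. In both cases we take
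\[
D_h^I=\{x\in H\colon V(x)\leq ch^{-\varsigma},\ \|B(x)\|\leq ch^{-\delta},\ \bar V(x)=0\}.
\]

Choose $p>0$ such that the numbers $p_n=pe^{-v_n}$ have sum at most $1$. Let $\xi$ equal $\xi_n=R_n(2^ne_n-\sum_{j<n}2^je_j)$ with probability $p_n$, and $0$ with the remaining probability. We have $\ell(P_I\xi_n)=R_n$ if $n=\min\{j\colon e_j\in I\}$, and $\ell(P_I\xi_n)\leq0$ otherwise. For each $I$, therefore, at most one $n$ has $V(P_I\xi_n)\neq0$, and so $\Theta_0\leq1+p$.

Consider $Y=Y^{\theta_n,I_n,J}$ for an index set $I_n$ which contains $e_n$ and no other $e_j$. On $\{\xi=\xi_n\}$ we have $\ell(Y_t)\in\Pi_n$ for all $t\in[0,T]$, and hence $\X_T\geq v_n$. Put $G_n=\E[\X_T-v_n\,|\,\xi=\xi_n]$. Since $\X_T\geq0$ everywhere, Jensen's inequality gives
\begin{equation}\label{eq:gain}
\Theta(\theta_n)\geq1-p_n+pe^{G_n}\geq\Theta_0+pG_n-p_n .
\end{equation}
The numbers $p_n$ decay faster than every power of $k_n$. It thus suffices to prove $G_n\gtrsim k_n^\alpha$ if $\alpha\geq0$, and $G_n\to\infty$ if $\alpha<0$. From now on we condition on $\xi=\xi_n$.

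\emph{Step 2: Case 1.} Let $\lambda_{f_j}=-1/T$ and $\bar V=0$. If $\ell(x)\in\Pi_n$ and $y$ has a vanishing coordinate, let $B(x)=\sigma_nf_j$, where $j$ is the least index with $y_j=0$. Let $B(x)=0$ otherwise. At a point with $y_j=0$ the first and second derivatives of $V$ in the direction $f_j$ vanish. Hence $\mathcal L_{0,B_{I,J}(x)}V(x)=0$, and (A1)--(A3) hold.

Take $I_n=\{e_n,f_1,\dots,f_{M_n}\}$. As long as the steps are active, the $j$-th step almost surely places $\psi(\tau_n\zeta_j)$ in the coordinate $f_j$, where $\zeta_1,\zeta_2,\dots$ are the normalized Brownian increments. Let $\Lambda_n=M_n\tau_n^3=Tk_n^{1/2-3\delta'}$. By Chebyshev's inequality and dominated convergence,
\[
\Lambda_n^{-1}\sum_{j=1}^{M_n}|\psi(\tau_n\zeta_j)|^3\longrightarrow\E[|\zeta_1|^3]=\sqrt{8/\pi}\in(1,2)\qquad\text{in probability}.
\]
So the sum lies in $[\Lambda_n,2\Lambda_n]$ with probability tending to one. The choice of $\delta'$ ensures $(2\Lambda_n)^{1/3}\leq R_n$. On this event, therefore, \eqref{eq:inD} and induction show that all steps are active, and at time $T$ we have $S\geq e^{-3}\Lambda_n$. By convexity, $V(Y_T)-v_n\geq c\eps(1+\eps g_n)^{c-1}\phi$, where $\phi$ is evaluated at time $T$. It follows that
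\[
G_n\gtrsim k_n^{-\kappa\varsigma}\min\{\Lambda_n,\Lambda_n^{1/3}\}.
\]
If $\delta\leq\frac16$, the right-hand side is of order $k_n^{\alpha_1}$. If $\delta>\frac16$, it tends to infinity. This settles Case~1.

\emph{Step 3: Case 2.} Let $\lambda_{f_j}=-1/k_j$. Let $B(x)=\sigma_nf_n$ if $\ell(x)\in\Pi_n$, let $B(x)=0$ if there is no such $n$, and let
\[
\bar V(x)=\frac{V(x)^\iota}{1+2\iota}\,\min\Big\{1,\ \sup_j\,(|y_j|-\tau_j)^+\Big\}.
\]
The minimum is $1$-Lipschitz and does not increase along the semigroup. Since $V$ is a monotone function of $\ell$, its supremum over a segment is attained at an endpoint. This gives $|V(x)^\iota-V(\tilde x)^\iota|\leq2\iota c(1+V(x)^\iota+V(\tilde x)^\iota)\|x-\tilde x\|$, and (A1) follows. As $V$ does not depend on $y$ and $\bar V=0$ on $D_h^I$, condition (A2) holds as well.

Take $I_n=\{e_n,f_n\}$, and let $y_t$ be the $f_n$-coordinate of $Y_t$. Step $k$ is active exactly when $|y_{t_k}|\leq\tau_n$. The tamed increments are centered, so $\E[y_{t_{k+1}}^2]\leq e^{-2}(\E[y_{t_k}^2]+\tau_n^2)$. Hence $\E[y_{t_k}^2]\leq\tau_n^2/6$, and each step is active with probability at least $\frac56$.

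Let $s\in[k_n/2,k_n]$. The event $\sigma_n|W_{t_k+s}-W_{t_k}|\in[14\tau_n,15\tau_n]$ is independent of $\F_{t_k}$, and its probability is bounded below uniformly in $n,k,s$. If it occurs in an active step and $15\tau_n\leq1$, then $|y_{t_k+s}|\geq e^{-1}(7\tau_n-\tau_n)\geq2\tau_n$. In that case $\bar V(Y_{t_k+s})\geq v_n^\iota\tau_n/(1+2\iota)$. Integrating over $s$ and summing over $k$ gives $G_n\gtrsim v_n^\iota\tau_n\asymp k_n^{\alpha_2}$. This settles Case~2.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together determine the range of validity of~\cite[Theorem~3.3]{JP}.

\begin{corollary}\label{cor:iff}
Let $c,\iota\geq1$, $\delta\geq0$, and $\varsigma,T>0$, and consider all $\rho\geq0$ and all data which satisfy (A1)--(A3). Then
\begin{enumerate}[(i)]
\item $\sup_\theta\Theta(\theta)<\infty$ holds for all of them if and only if $\alpha\geq0$,
\item $\limsup_{|\theta|\to0}\Theta(\theta)\leq\Theta_0$ holds for all of them if and only if $\alpha>0$, and
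\item for $\alpha\geq0$ we have $\Theta(\theta)\leq\Theta_0+O(|\theta|^\alpha)$, and the exponent $\alpha$ cannot be increased.
\end{enumerate}
\end{corollary}

\subsection{Exponential moments for quadratic Lyapunov functions}
For the squared norm the noise can be handled without any error term, and everything reduces to the deterministic inequality~\eqref{eq:det} below. For $s>0$ and $x\in H$ put
\[
\D_s(x)=\|x\|^2-\|e^{sA}x\|^2=2\int_0^s\|e^{rA}x\|_{1/2}^2\,dr .
\]
For $\eps>0$, $q\geq0$, and $b\in\R$ define the weight
\begin{equation}\label{eq:weight}
a_b(t)=\Big(\frac{e^{2bt}}\eps+2q\int_0^te^{2br}dr\Big)^{-1}.
\end{equation}

\begin{theorem}\label{thm:quad}
Assume the setting in Subsection~\ref{set:main}, fix $\theta,I,J$, and let $\eps>0$, $q,\vartheta,\beta,\nu\geq0$, and $b\geq-\lambda_*$. Assume $\E[e^{\eps\|\xi\|^2}]<\infty$, assume $\|B_{I,J}\|^2\leq q$ and $\|B_{I,J}\|_\HS^2\leq\vartheta$ on $D$, and assume for all $x\in P_I(H)$ and $s\in(0,|\theta|]$ that
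\begin{equation}\label{eq:det}
\|e^{sA}(x+s\1_D(x)F_I(x))\|^2+\nu\D_s(x)\leq e^{2bs}(\|x\|^2+\beta s).
\end{equation}
Write $a=a_b$, $a^*=\max_{[0,T]}a$, and
\[
\Q_t=a(t)\|Y_t\|^2+\nu\sum_{k\colon t_k<t}a(t\wedge t_{k+1})\,\D_{(t\wedge t_{k+1})-t_k}(Y_{t_k}).
\]
Then
\begin{enumerate}[(i)]
\item $\E[e^{\Q_t}]\leq e^{a^*(\beta+\vartheta)t}\,\E[e^{\eps\|\xi\|^2}]$ for all $t\in[0,T]$,
\item $\E[\sup_te^{p\Q_t}]\leq C\,\E[e^{\eps\|\xi\|^2}]$ for all $p\in(0,1)$, with $C$ depending only on $p,T,\eps,b,\beta,\vartheta$, and
\item if $\omega:=-2(b+\eps q)>0$, then $\sup_t\E[e^{\eps\|Y_t\|^2}]\leq\max\{\E[e^{\eps\|\xi\|^2}],e^{\eps(\beta+\vartheta)/\omega}\}$, whatever the value of $T$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $t=t_k+s$ with $s\in(0,h_k]$, let $x=Y_{t_k}$, and let $m=e^{sA}(x+s\1_D(x)F_I(x))$. Then $Y_t=m+e^{sA}\psi(z)$, where $z$ is centered Gaussian conditionally on $\F_{t_k}$. The conditional covariance $\Sigma$ of $e^{sA}z$ satisfies
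\[
\|\Sigma\|\leq qse^{-2\lambda_*s}\leq q\min\Big\{se^{2bs},\int_0^se^{2br}dr\Big\},\qquad\tr\Sigma\leq\vartheta se^{2bs}.
\]
By~\eqref{eq:weight}, $1/a(t)=e^{2bs}/a(t_k)+2q\int_0^se^{2br}dr$. Hence $1/a(t)-2\|\Sigma\|\geq e^{2bs}/a(t_k)$, and in particular $a(t)\leq a(t_k)e^{-2bs}$. Lemma~\ref{lem:gauss} and~\eqref{eq:det} now give
\begin{align*}
\log\E\big[e^{a(t)\|Y_t\|^2}\,\big|\,\F_{t_k}\big]&\leq a(t_k)\big(e^{-2bs}\|m\|^2+\vartheta s\big)\\
&\leq a(t_k)\big(\|x\|^2+(\beta+\vartheta)s\big)-\nu a(t)\D_s(x).
\end{align*}
Thus $\E[e^{\Q_t}|\F_{t_k}]\leq\exp(\Q_{t_k}+a^*(\beta+\vartheta)s)$. This proves (i), and it shows that $\exp(\Q_{t_k}-a^*(\beta+\vartheta)t_k)$ is a supermartingale.

Let $\zeta>0$. Since $\|\psi\|\leq\frac12$, we have $\|Y_t\|^2\leq(1+\zeta)\|m\|^2+C_\zeta$. Using~\eqref{eq:det} once more, we get $\sup_t\Q_t\leq(1+\zeta)\max_k\Q_{t_k}+C$. Choosing $p(1+\zeta)<1$ and applying~\eqref{eq:ville} proves (ii).

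For (iii) apply Lemma~\ref{lem:gauss} with $a=\eps$. Since $e^{-2bs}-2\eps qs\geq1+\omega s$, this yields
\[
\log\E\big[e^{\eps\|Y_t\|^2}\,\big|\,\F_{t_k}\big]\leq\frac{\eps(\|x\|^2+(\beta+\vartheta)s)}{1+\omega s}.
\]
Put $L_t=\log\E[e^{\eps\|Y_t\|^2}]$. By Jensen's inequality, $L_t\leq(L_{t_k}+\eps(\beta+\vartheta)s)/(1+\omega s)$, which is at most $\max\{L_{t_k},\eps(\beta+\vartheta)/\omega\}$. Induction on $k$ finishes the proof.
\end{proof}

\begin{remark}
The weight $a_b$ cannot be increased. Take $H=\R$, $A=b<0$, $F=0$, $B=\sqrt q$, $D=\R$, and a centered Gaussian $\xi$ with variance $s_0<1/(2\eps)$. The taming changes $Y_t$ by $O(|\theta|^{1/2})$ in $L^1$. So, as $|\theta|\to0$, $Y_t$ converges in law to a centered Gaussian variable with variance $e^{2bt}s_0+q\int_0^te^{2br}dr$. This variance tends to $1/(2a_b(t))$ as $s_0\uparrow1/(2\eps)$, and Fatou's lemma gives the claim.
\end{remark}

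The next corollary improves the moment bound in~\cite[Corollary~3.4]{JP}. There it is assumed that $7\delta+2\varsigma<\frac12$ and that $\|x\|^2\leq Ch^{-\varsigma}$ on $D_h^I$, and the weight is $\eps e^{-2(b_2+\eps\vartheta)t}$. That weight is at most $a_b(t)$ whenever $b\leq b_2$ and $q\leq\vartheta$.

\begin{corollary}\label{cor:quad}
Assume the setting in Subsection~\ref{set:main}, let $\eps>0$, $c\geq1$, and $b_1,b_2,q,\vartheta\geq0$, and assume $\E[e^{\eps\|\xi\|^2}]<\infty$. Assume for all $h,I,J$ and $x\in D_h^I$ that $\|B_{I,J}(x)\|^2\leq q$, $\|B_{I,J}(x)\|_\HS^2\leq\vartheta$, $\|F_I(x)\|\leq ch^{-\delta}$, and $\langle x,F_I(x)\rangle\leq b_1+b_2\|x\|^2$.
\begin{enumerate}[(i)]
\item If $\delta\leq\frac12$, then Theorem~\ref{thm:quad} applies for all $\theta,I,J$ with $\nu=0$, $b=b_2-\lambda_*$, and $\beta=2b_1+c^2T^{1-2\delta}$. In particular, $\sup_{\theta,I,J,t}\E[e^{a_b(t)\|Y_t\|^2}]<\infty$.
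\item If $\delta>\frac12$ and $\varsigma>0$, then there are such data with $B=0$, deterministic $\xi$, and $\eps\|x\|^2\leq h^{-\varsigma}$ on $D_h^I$, for which $\sup_{\theta,I,t}\|Y_t\|=\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:quad}]
In (i) we have $\|x+s\1_D(x)F_I(x)\|^2\leq(1+2b_2s)\|x\|^2+\beta s$ and $\|e^{sA}\|\leq e^{-\lambda_*s}$. This gives~\eqref{eq:det}.

For (ii) let $H$ be the orthogonal sum of planes $E_n$, $n\in\N$, each spanned by two elements of $\HH$. Let $A=-\operatorname{Id}$, and let $\xi$ have a non-zero component in every $E_n$. Put $F(x)=(T/n)^{-\delta}x^\perp/\|x\|$ for $x\in E_n\setminus\{0\}$, where $x^\perp$ is $x$ rotated by a right angle, and put $F=0$ elsewhere. Let $D_h^I=\{x\in P_I(H)\colon\|F(x)\|\leq h^{-\delta},\ \eps\|x\|^2\leq h^{-\varsigma}\}$. Then $\langle x,F_I(x)\rangle=0$ on $D_h^I$. If $P_I(H)=E_n$ and all steps have length $h=T/n$, an active step gives $\|Y_{t_{k+1}}\|^2=e^{-2h}(\|Y_{t_k}\|^2+h^{2-2\delta})$. Hence $\max_k\|Y_{t_k}\|^2\geq\min\{h^{-\varsigma}/\eps,e^{-2T}Th^{1-2\delta}\}$, which tends to infinity with $n$.
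\end{proof}

\section{Examples}
We now consider the three equations of~\cite[Corollaries~4.11, 4.13, and~4.15]{JP}. Corollary~\ref{cor:quad} would allow $\delta\leq\frac12$ for them. The structure of the nonlinearity doubles this range, and we show that it cannot be enlarged further.

\subsection{Setting}\label{set:ex}
Assume the setting in Subsection~\ref{set:main}. Let $H$ be the closed span in $L^2((0,1)^d;\R^d)$ of one of the following orthonormal systems $\HH$. Here $\varphi_0=1$, $\varphi_n=\sqrt2\cos(2\pi n\,\cdot)$, and $\varphi_{-n}=\sqrt2\sin(2\pi n\,\cdot)$ for $n\in\N$.
\begin{itemize}
\item \emph{Burgers.} $d=1$, $\eta=0$, $\gamma\geq\frac12$. The system consists of $e_n=\sqrt2\sin(n\pi\,\cdot)$, $n\in\N$, with eigenvalues $-\pi^2n^2$.
\item \emph{Kuramoto--Sivashinsky.} $d=1$, $\eta>0$, $\gamma\geq\frac14$. The system consists of $\varphi_k$, $k\in\mathbb Z$, with eigenvalues $4\pi^2k^2-16\pi^4k^4-\eta$.
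\item \emph{Navier--Stokes.} $d=2$, $\eta>0$, $\gamma>\frac12$. The system consists of the constant fields $(1,0)$ and $(0,1)$, with eigenvalue $-\eta$, and of the divergence-free fields
\[
(k^2+l^2)^{-1/2}\big(l\varphi_k(y_1)\varphi_l(y_2),\ k\varphi_{-k}(y_1)\varphi_{-l}(y_2)\big),\qquad(k,l)\in\mathbb Z^2\setminus\{0\},
\]
with eigenvalues $-\eta-4\pi^2(k^2+l^2)$.
\end{itemize}
Let $F(x)=\eta x+\NL(x)$, where $\NL(x)$ is the orthogonal projection of $-(x\cdot\nabla)x$ onto $H$. Assume that $\|B\|^2\leq q$ and $\|B\|_\HS^2\leq\vartheta$ on $H_\gamma$, where $q\leq\vartheta<\infty$, and that $\E[e^{\eps\|\xi\|^2}]<\infty$ for some $\eps>0$. Let
\[
D_h^I=\{x\in P_I(H)\colon\mathfrak r(x)\leq ch^{-\delta}\},
\]
where $c>0$ and $\mathfrak r$ is a Borel function with $\mathfrak r(x)\geq c_1\|x\|_\gamma^2$ for some $c_1>0$. The data of the three corollaries in~\cite{JP} satisfy these assumptions.

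\subsection{Properties of the nonlinearities}
Let $x,w$ lie in the linear span of $\HH$. Comparing eigenvalues gives $\|\nabla x\|\leq\|x\|_{1/2}$ and $\|\nabla x\|\leq C\|x\|_\gamma$. Integration by parts gives
\begin{equation}\label{eq:tri}
\langle w,\NL(x)\rangle=\frac d2\sum_{i,j=1}^d\int_{(0,1)^d}x_ix_j\,\partial_jw_i,\qquad\langle x,\NL(x)\rangle=0 .
\end{equation}
The elements of $\HH$ are uniformly bounded, and $\sum_e|\lambda_e|^{-2\gamma}<\infty$. Splitting off finitely many modes and applying the Cauchy--Schwarz inequality, we find for every $\zeta>0$ that
\begin{equation}\label{eq:emb}
\|x\|_{L^\infty}\leq\zeta\|x\|_\gamma+C_\zeta\|x\|.
\end{equation}
In particular,
\begin{equation}\label{eq:onD}
\|x\|_\gamma^2+\|F_I(x)\|\leq Ch^{-\delta}\qquad\text{for }x\in D_h^I .
\end{equation}
The next lemma shows that the energy created by an explicit advection step is dominated by the dissipation in the same step. This allows us to treat arbitrary partitions.

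\begin{lemma}\label{lem:cfl}
Assume the setting in Subsection~\ref{set:ex}, let $x\in P_I(H)$, $s>0$, and $s'\in[0,s]$, and put $L=\max\{\|x\|_{L^\infty},\|e^{2sA}x\|_{L^\infty}\}$. Then $s\|e^{sA}P_I\NL(x)\|^2\leq4L^2\D_s(x)$ and
\[
\|e^{sA}(x+s'P_I\NL(x))\|^2\leq\|x\|^2-\big(1-3\sqrt s\,L-4sL^2\big)\D_s(x).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:cfl}]
Write $S=e^{sA}$, $v=S^2x$, and $\D=\D_s(x)$. We apply $(1-e^{-u})^2\leq1-e^{-u}$ and $ue^{-2u}\leq1-e^{-u}$ to each mode, with $u=2s|\lambda_e|$. This gives $\|x-v\|^2\leq\D$ and $\|v\|_{1/2}^2\leq\D/(2s)$. By~\eqref{eq:tri}, therefore,
\[
|\langle w,\NL(x)-\NL(v)\rangle|\leq2L\sqrt\D\,\|w\|_{1/2}\qquad\text{for }w\in P_I(H).
\]
Taking $w=v$ and using $\langle v,\NL(v)\rangle=0$, we obtain
\[
|\langle Sx,SP_I\NL(x)\rangle|=|\langle v,\NL(x)-\NL(v)\rangle|\leq\sqrt2\,L\D/\sqrt s .
\]
Taking $w=Sw'$ and using $\|Sw'\|_{1/2}\leq\|w'\|/(2\sqrt s)$, we obtain $\|SP_I(\NL(x)-\NL(v))\|\leq L\sqrt{\D/s}$. Also $\|\NL(v)\|\leq L\|\nabla v\|\leq L\sqrt{\D/s}$. These two bounds give the first claim. The second follows by expanding the square.
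\end{proof}

\subsection{Stochastic Burgers, Kuramoto--Sivashinsky, and Navier--Stokes equations}

\begin{theorem}\label{thm:ex}
Assume the setting in Subsection~\ref{set:ex}, let $a_\eta$ be given by~\eqref{eq:weight}, and put
\[
\mathcal R=\sup_{t\in[0,T]}\Big(a_\eta(t)\|Y_t\|^2+2a_\eta(T)\int_0^t\|Y_s\|_{1/2}^2\,ds\Big).
\]
\begin{enumerate}[(i)]
\item If $\delta<1$, then $\sup_{\theta,I,J,t}\E[e^{a_\eta(t)\|Y_t\|^2}]<\infty$, and $\sup_{\theta,I,J}\E[e^{p\mathcal R}]<\infty$ for every $p\in(0,1)$.
\item If $\delta=1$, then $\sup_{\theta,I,J}\E[e^{p\mathcal R}]<\infty$ for some $p>0$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Write $h=|\theta|$ and fix $\nu\in(0,1)$. No constant below depends on $\theta,I,J$.

\emph{Step 1: condition~\eqref{eq:det} holds with some $\beta\geq0$ and $b\geq\eta$, and with $b=\eta$ if $\delta<1$.} This is clear for $x\notin D$. Let $x\in D$, $s\leq h$, $f=F_I(x)$, and $m=e^{sA}(x+sf)$, and let $L$ be as in Lemma~\ref{lem:cfl}. We have $x+sf=(1+\eta s)(x+s'P_I\NL(x))$ with $s'=s/(1+\eta s)$. If $3\sqrt sL+4sL^2\leq1-\nu$, the lemma gives
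\[
\|m\|^2\leq(1+\eta s)^2(\|x\|^2-\nu\D_s(x))\leq e^{2\eta s}\|x\|^2-\nu\D_s(x),
\]
as required.

Otherwise $sL^2\geq\omega_0$ for a number $\omega_0>0$ which depends only on $\nu$. Since $\D_s^{1/2}$ is a seminorm dominated by $\|\cdot\|$, we have $\nu\D_s(x)\leq\D_s(x+sf)+\frac\nu{1-\nu}s^2\|f\|^2$. With~\eqref{eq:tri} and~\eqref{eq:onD} this yields
\begin{equation}\label{eq:crude}
\|m\|^2+\nu\D_s(x)\leq(1+2\eta s)\|x\|^2+\frac{s^2\|f\|^2}{1-\nu}\leq e^{2\eta s}\|x\|^2+Csh^{1-2\delta}.
\end{equation}
If $\delta<1$, then $\omega_0\leq sL^2\leq Ch^{1-\delta}$ bounds $h$ from below, and the last term in~\eqref{eq:crude} is at most $Cs$. If $\delta=1$, then~\eqref{eq:emb} and~\eqref{eq:onD} give $\omega_0\leq C\zeta^2+2C_\zeta^2h\|x\|^2$. Choosing $\zeta$ small, we get $h^{-1}\leq C\|x\|^2$. The last term in~\eqref{eq:crude} is then at most $Cs\|x\|^2$, and it is absorbed by increasing $b$.

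Theorem~\ref{thm:quad} therefore applies. Its item (i) proves the first assertion in (i).

\emph{Step 2: the dissipation integral.} For an active step with $x=Y_{t_k}$ write $Y_{t_k+r}=e^{rA}x+re^{rA}f+e^{rA}\psi(z_r)$. For an inactive step put $f=0$ and $z=0$. We have $2\|e^{rA}w\|_{1/2}^2\leq r^{-1}\|e^{rA/2}w\|^2$ for all $w\in H$. The first bound in Lemma~\ref{lem:cfl}, applied at time $r/2$, and~\eqref{eq:onD} hence give
\[
2\int_0^s\|re^{rA}f\|_{1/2}^2\,dr\leq\int_0^sr\|e^{rA/2}f\|^2dr\leq C\min\big\{s+h^{1-\delta}\D_s(x),\ sh^{1-2\delta}\big\}.
\]
The corresponding integral for the noise is at most $\Xi_k=\int_0^{h_k}r^{-1}\|\psi(z_r)\|^2dr$. Let $\delta<1$ and $K>1$. We apply Young's inequality and use the first entry of the minimum for small $h$ and the second entry otherwise. This gives
\begin{equation}\label{eq:diss}
2\int_0^t\|Y_s\|_{1/2}^2\,ds\leq K\sum_{k\colon t_k<t}\D_{(t\wedge t_{k+1})-t_k}(Y_{t_k})+C+C\sum_k\Xi_k .
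\end{equation}
For $\delta=1$ the same inequality holds with some constant $K$.

Let $\varkappa>0$, choose $h_*>0$ with $4\varkappa\vartheta h_*\leq1$, and put $h'=\min\{h_k,h_*\}$. Jensen's inequality and Lemma~\ref{lem:gauss} show that
\[
\E\Big[\exp\Big(\varkappa\int_0^{h'}\frac{\|z_r\|^2}r\,dr\Big)\,\Big|\,\F_{t_k}\Big]\leq\frac1{h'}\int_0^{h'}\E\big[e^{\varkappa h'\|z_r\|^2/r}\,\big|\,\F_{t_k}\big]\,dr\leq e^{2\varkappa\vartheta h'}.
\]
The part of $\Xi_k$ beyond $h'$ is at most $h_k/(4h_*)$. Hence $\E[e^{\varkappa\sum_k\Xi_k}]$ is uniformly bounded for every $\varkappa$.

If $\delta<1$, then~\eqref{eq:diss} and the monotonicity of $a_\eta$ give $\mathcal R\leq\frac K\nu\sup_t\Q_t+C+C\sum_k\Xi_k$. Given $p<1$, choose $K$ and $\nu$ with $pK/\nu<1$, and apply H\"older's inequality and Theorem~\ref{thm:quad}(ii). If $\delta=1$, then $\mathcal R\leq C(1+\sup_t\Q_t+\sum_k\Xi_k)$, and the same argument works for small $p$.
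\end{proof}

\subsection{Divergence of exponential moments beyond the threshold}
The smallest functions $\mathfrak r$ admitted in~\cite{JP} satisfy the upper bound assumed in the next theorem. Initial values as in the theorem are compatible with Subsection~\ref{set:ex} for every $\eps$: it suffices to take small and rapidly decaying variances.

\begin{theorem}\label{thm:exlower}
Assume the setting in Subsection~\ref{set:ex}, for any of the three equations. Assume that $\delta>1$, that $\mathfrak r(x)\leq C(1+\|x\|_\gamma^2)$, and that the coordinates $\langle\xi,e\rangle$, $e\in\HH$, are independent centered Gaussian variables with positive variances. Then for every $a>0$ there is a set $I\subseteq\HH$ with three elements such that for every $J$
\[
\lim_{M\to\infty}\ \max_{0\leq k\leq M}\E\big[\exp\big(a\|Y^{\theta_M,I,J}_{t_k}\|^2\big)\big]=\infty,
\]
where $\theta_M$ is the equidistant partition with $M$ steps.
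\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:exlower}]
\emph{Step 1: three modes.} We choose functions $g_0,g_1,g_2$ which, up to sign, form $I$, such that
\[
P_I\NL(ug_0+vg_1+wg_2)=\chi_0vw\,g_0+\chi_1uw\,g_1-(\chi_0+\chi_1)uv\,g_2 .
\]
For the Kuramoto--Sivashinsky equation take $1,\varphi_{-1},\varphi_1$. For the Navier--Stokes equation take $(1,0)$, $(0,\varphi_{-1}(y_1))$, $(0,\varphi_1(y_1))$. In both cases $\chi_0=0$ and $\chi_1=2\pi$. For the Burgers equation take $e_1,e_n,e_{n+1}$ with $n\geq3$; then~\eqref{eq:tri} gives $\chi_0=\pi/\sqrt2$ and $\chi_1=n\pi/\sqrt2$. In all cases $g_0$ has the weakest damping of the three modes. Moreover, $\varrho=\chi_0/\chi_1\in[0,1]$ can be made as small as we wish without changing $g_0$.

Let $-\mu_0$ be the eigenvalue of $g_0$, and let $s_0$ be the variance of $\langle\xi,g_0\rangle$. Put $\Lambda=1/(as_0)$ and $\kappa_0=\frac14e^{-2\mu_0T}$, and fix $I$ with $\varrho\leq\kappa_0/(8\Lambda)$. From now on constants may depend on $I$. Consider the quadratic forms
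\[
\Delta=u^2-\varrho v^2,\qquad E=(1+\varrho)v^2+w^2 .
\]
Let $h=T/M$. A direct computation shows that the map $x\mapsto x+hF_I(x)$ multiplies
\begin{equation}\label{eq:forms}
\Delta\ \text{ by }\ (1+\eta h)^2-h^2\varrho\chi_1^2w^2,\qquad E\ \text{ by }\ (1+\eta h)^2+h^2(1+\varrho)\chi_1^2u^2 .
\end{equation}
In addition, $\Delta(e^{hA}x)\geq e^{-2\mu_0h}\Delta(x)$ and $E(e^{hA}x)\geq e^{-Ch}E(x)$.

\emph{Step 2: an event.} Fix $\beta$ with $\frac12<\beta<\min\{1,\frac\delta2\}$, and put $R=h^{-\beta}$. Then $hR^2\to\infty$ and $hR\to0$ as $M\to\infty$. Let $z_k=\1_D(Y_{t_k})B_{I,J}(Y_{t_k})(W_{t_{k+1}}-W_{t_k})$. Let $\Omega_M$ be the event on which $\|z_k\|^2\leq4\vartheta h$ for all $k$ and the coordinates of $Y_0$ satisfy
\[
u\in[R,R+1],\qquad v\in[h^{-1/2},h^{-1/2}+1],\qquad|w|\leq1 .
\]
By Markov's inequality, the condition on $z_k$ has conditional probability at least $\frac34$ given $\F_{t_k}$. Since $M=o(R^2)$, it follows that
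\begin{equation}\label{eq:prob}
\P(\Omega_M)\geq\exp\big(-(1+o(1))R^2/(2s_0)\big).
\end{equation}

\emph{Step 3: for large $M$ we have $\max_k\|Y_{t_k}\|^2\geq\Lambda R^2$ on $\Omega_M$.} Suppose that this fails at some point of $\Omega_M$. Then all steps are active, because $2\beta<\delta$ and all norms on $P_I(H)$ are equivalent. Write $\Delta_k$ and $E_k$ for the values of the forms at $Y_{t_k}$, and note that $E_k\leq2\Lambda R^2$. We show by induction that
\begin{equation}\label{eq:ind}
\Delta_k\geq\kappa_0R^2\qquad\text{and}\qquad E_k\geq1/h\qquad\text{for }0\leq k\leq M.
\end{equation}
This holds for $k=0$, since $\Delta_0=(1+o(1))R^2$. Assume that it holds for all $j<k$. In step $j$ the noise changes the seminorm $\sqrt E$ by at most $C\sqrt h\leq Ch\sqrt{E_j}$. Since $u^2\geq\Delta$ and $hR^2\to\infty$, \eqref{eq:forms} gives for large $M$ that
\begin{equation}\label{eq:grow}
E_{j+1}\geq(1-Ch)(1+\kappa_0\chi_1^2h^2R^2)E_j\geq\big(1+\tfrac12\kappa_0\chi_1^2h^2R^2\big)E_j .
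\end{equation}
In particular $E_k\geq1/h$. Summing~\eqref{eq:grow} over $j<k$ and using $E_k\leq2\Lambda R^2$, we get
\[
\sum_{j<k}h^2\varrho\chi_1^2E_j\leq4\varrho\Lambda/\kappa_0\leq\tfrac12 .
\]
After the drift step the norm of the state is at most $C(R+hR^2)\leq CR$. So the noise changes $\Delta$ by at most $CR\sqrt h$, and~\eqref{eq:forms} gives
\[
\Delta_{j+1}\geq e^{-2\mu_0h}(1-h^2\varrho\chi_1^2E_j)\Delta_j-CR\sqrt h .
\]
Iterating this inequality yields
\[
\Delta_k\geq\tfrac12e^{-2\mu_0T}\Delta_0-CMR\sqrt h=(2\kappa_0-o(1))R^2\geq\kappa_0R^2,
\]
where the term $o(1)$ does not depend on $k$. This proves~\eqref{eq:ind}. Hence~\eqref{eq:grow} holds for all $j<M$, and so $E_M\geq\exp(h^{1-2\beta}/C)$. For large $M$ this contradicts $E_M\leq2\Lambda h^{-2\beta}$.

\emph{Step 4: conclusion.} By Step~3, \eqref{eq:prob}, and the choice of $\Lambda$,
\[
\max_k\E\big[e^{a\|Y_{t_k}\|^2}\big]\geq\frac{e^{a\Lambda R^2}\,\P(\Omega_M)}{M+1}\geq\frac1{M+1}\exp\Big((1-o(1))\frac{R^2}{2s_0}\Big)\longrightarrow\infty .\qedhere
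\]
\end{proof}

\end{document}
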